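# Slowly rotating Kerr metric in affine-null coordinates: all orders and convergence up to the extremal limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mädler and Gallo integrated the stationary and axisymmetric vacuum equations in affine-null coordinates to fourth order in the specific angular momentum $a$. We solve their perturbation problem at every order and determine where the series converges. All coefficients follow from nonlinear master equations along the null rays. The slow rotation series of the metric converges on the whole exterior and on the past event horizon of every Kerr black hole, $|a|\le m$. The only exceptions are the two poles of the extremal horizon, where it diverges. The expansion in the inverse affine parameter $1/\lambda$ consists of the same terms but has a different domain. It converges on a whole sphere exactly when $\lambda$ exceeds the affine position of the ring singularity. It covers the exterior for $|a|\le0.91m$, but diverges on an open part of the exterior of nearly extremal black holes.

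## I. Introduction

The description of isolated systems by outgoing null cones goes back to Bondi, Sachs, Newman and Unti [1,2], and is about as old as the Kerr solution [3]. With an affine parameter $\lambda$ as radial coordinate, it remains usable where the areal radius fails [4]. The Kerr metric is awkward in this description because its principal null rays are twisting.

Pretorius and Israel [5] constructed light cones of the Kerr geometry from elliptic integrals and proved that they have no caustics at positive Boyer-Lindquist radius. Their construction and related ones lead to exact but implicit null forms of the metric [6–8]. Explicit forms are truncated series. Bai and collaborators [9] and Tafel [10] expanded at large distance, and the metric of [9] serves as a background in recent perturbation theory [11]. Mädler and Gallo [12] expanded in the rotation and integrated the Einstein equations through order $a^4$. They noticed that the two kinds of expansion agree at the orders available, asked how far this persists, and raised the question of the validity of such expansions.

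In harmonic coordinates the Kerr expansion has recently been studied iteratively [13] and summed to all orders [14,15]. For general stationary fields, convergence is known in some neighbourhood of spatial infinity [16]. Neither result gives the domain of a series in null coordinates. That domain is set by the complex singularities of an implicitly defined coordinate transformation.

In this article we complete the expansion of [12] and find its domain. We obtain four results.

1. The perturbation equations can be solved at every order, uniquely up to the choice of $m$ and $a$. The small $a$ and large $\lambda$ expansions are rearrangements of one double series.
2. The double series converges on a whole sphere if and only if $\lambda>\lambda_*(m,a)$, where $\lambda_*$ is an explicit integral.
3. The slow rotation series converges on the exterior and the past horizon for all $|a|\le m$, except at the poles of the extremal horizon.
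4. The large distance series does not have this property.

We use signature $+2$, units $G=c=1$, and the abbreviations $s=\sin\theta$ and $c=\cos\theta$. A prime denotes $\partial_\lambda$. Inside integrals and estimates, $t$ is a running value of $\lambda$.

Sec. II states the perturbation problem and treats its homogeneous equations. Sec. III derives the master equations and solves the problem to all orders. Sec. IV finds the domain of convergence on whole spheres, Sec. V follows the series to the event horizon, and Sec. VI is a summary. Appendix A proves some elementary inequalities and Appendix B excludes complex caustics.

## II. Affine-null metric formulation and perturbation problem

The line element is

$$
ds^2=-W\,du^2-2\,du\,d\lambda+R^2h_{AB}(dx^A-W^Adu)(dx^B-W^Bdu), \tag{2.1}
$$

where $x^A=(\theta,\phi)$ and $h_{AB}$ has the determinant of the unit sphere metric $q_{AB}$. The background is the Schwarzschild solution of mass $m_0>0$:

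$$R=\lambda,\qquad W=V:=1-2m_0/\lambda,\qquad W^A=0,\qquad h_{AB}=q_{AB}.$$

Each metric function is expanded as a formal series $f=\sum_n f_{[n]}\varepsilon^n$. For $n\ge1$ we impose the following conditions.

- **(B1)** The coefficients are independent of $u$ and $\phi$, and are smooth fields on $[2m_0,\infty)\times S^2$.
- **(B2)** At large $\lambda$ we have $R_{[n]}=o(1)$, $W_{[n]}=O(\lambda^{-1})$, $W^A_{[n]}=O(\lambda^{-3})$ and $h_{[n]AB}=O(\lambda^{-2})$. A $\lambda$-derivative improves each rate by one power.
- **(B3)** The integral of $\lambda^3W^\theta_{[n]}\sin\theta$ over the unit sphere tends to zero.

Condition (B2) selects a Bondi frame with shear-free cuts, and (B3) puts the centre of mass at its origin. The parity assumptions in $\varepsilon$ made in [12] are not needed.

If two solutions agree below order $n$, their difference $(\delta R,\delta W,\delta W^A,\delta h_{AB})$ at order $n$ solves the linearized vacuum equations, and $\delta h_{AB}$ is trace-free. These equations were analysed with Legendre functions in [12]; see also [17] for perturbative uniqueness. The following integral argument is sufficient here.

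The equation $R_{\lambda\lambda}=0$ gives $\delta R''=0$, so $\delta R=0$. The equations $R_{\lambda A}=0$ and the trace-free part of $R_{AB}=0$ then read [12,18]

$$
(\lambda^4\delta W_A')'=-\lambda^2D^B\delta h_{AB}',\qquad
(\lambda^2V\delta h_{AB}')'=2\big(\lambda^2D_{\langle A}\delta W_{B\rangle}\big)'. \tag{2.2}
$$

Here $D_A$ is the derivative of $q_{AB}$, and angular brackets denote the symmetric trace-free part.

Take a vector harmonic $S_A$ of either parity with $\ell\ge2$, and put $\delta W_A=v(\lambda)S_A$ and $\delta h_{AB}=f(\lambda)D_{\langle A}S_{B\rangle}$. With $k=(\ell-1)(\ell+2)$ we have $D^BD_{\langle A}S_{B\rangle}=-\frac k2S_A$. The second equation of (2.2) can be integrated once using (B2), so that

$$(\lambda^4v')'=\tfrac k2\lambda^2f',\qquad Vf'=2v .$$

In particular $v(2m_0)=0$. Multiplying the first relation by $v$ and integrating gives

$$\int_{2m_0}^\infty\Big(\lambda^4v'^2+\tfrac k4\lambda^2Vf'^2\Big)d\lambda=0 ,$$

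so $v=f=0$.

For $\ell=1$ there is no $\delta h_{AB}$, and $v\propto\lambda^{-3}$. Condition (B3) removes the even mode. The odd mode is the linearized Kerr rotation, and we subtract it. The trace of $R_{AB}=0$ and the equation $R_{u\theta}=0$ then reduce to $(\lambda\,\delta W)'=0$ and $\partial_\theta\delta W'=0$. Hence the only homogeneous solutions are

$$
\delta W=-\frac{2\,\delta m}{\lambda},\qquad \delta W^\phi=\frac{2m_0\,\delta a}{\lambda^3}, \tag{2.3}
$$

with constants $\delta m$ and $\delta a$.

## III. Master equations and solution to all orders

We construct one solution from the Kerr geometry. Equation (2.3) will then show that it is the solution produced by the perturbation hierarchy.

### A. The null rays

Let $(\hat t,r,\vartheta,\hat\phi)$ be Boyer-Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta=r^2-2mr+a^2$. Define

$$M:=ma^2s^2 .$$

The generators of the cones of [5] have unit energy, zero axial angular momentum and Carter constant $a^2s^2$, where $\theta$ is the value of $\vartheta$ at infinity. They obey [19]

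$$
\begin{aligned}
(\Sigma r')^2&=\mathcal R:=(r^2+a^2)^2-a^2s^2\Delta=(r^2+a^2)(r^2+a^2c^2)+2Mr,\\
(\Sigma\vartheta')^2&=a^2(s^2-\sin^2\vartheta),\\
\hat t'&=1+\frac{2mr(r^2+a^2)}{\Delta\Sigma},\qquad \hat\phi'=\frac{2mar}{\Delta\Sigma}.
\end{aligned} \tag{3.1}
$$

Both $1/r$ and $\vartheta$ are analytic in $\tau=\int_r^\infty dr/\sqrt{\mathcal R}$ near $\tau=0$. There $\vartheta_{,\tau\tau}=-a^2\sin\vartheta\cos\vartheta$, with $\vartheta=\theta$ and $\vartheta_{,\tau}=0$ at $\tau=0$. We fix the origin of $\lambda$, and define $u$ and $\phi$, by

$$
\begin{aligned}
r&=\lambda-\frac{a^2s^2}{2\lambda}+O(\lambda^{-2}),&
\hat t&=u+\lambda+2m\ln\frac{\lambda}{2m}-\frac{4m^2}{\lambda}+O(\lambda^{-2}),\\
\vartheta&=\theta-\frac{a^2sc}{2\lambda^2}+O(\lambda^{-3}),&
\hat\phi&=\phi-\frac{ma}{\lambda^2}+O(\lambda^{-3}).
\end{aligned} \tag{3.2}
$$

The remainders are analytic in $1/\lambda$ and $\theta$.

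The tangent $l=\partial_\lambda$ satisfies $g(l,\partial_u)=-1$ and $g(l,\partial_\phi)=0$. The product $g(l,\partial_\theta)$ is constant along each ray and is $O(\lambda^{-1})$ by (3.2), so it vanishes. The metric therefore has the form (2.1). The rays are free of caustics for $r>0$ [5], and they cover the exterior and the past horizon.

### B. Nonlinear master equation

Introduce

$$w=ia\cos\vartheta,\qquad \zeta=r+w,\qquad \tilde\zeta=r-w,\qquad \Sigma=\zeta\tilde\zeta .$$

Let a dot denote $\Sigma\,\partial_\lambda$, and let $Q(v)=(v^2+a^2)(v^2+a^2c^2)$. Then (3.1) gives $\dot r^2=Q(r)+2Mr$ and $\dot w^2=Q(w)$. From these equations and their derivatives,

$$
\begin{aligned}
\ddot\zeta&=\zeta\big[\tfrac12(\zeta^2+3\tilde\zeta^2)+a^2(1+c^2)\big]+M,\\
\dot\zeta\dot{\tilde\zeta}&=\zeta\tilde\zeta\big[\tfrac12(\zeta^2+\tilde\zeta^2)+a^2(1+c^2)\big]+M(\zeta+\tilde\zeta).
\end{aligned}
$$

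Hence $\tilde\zeta\ddot\zeta-\dot\zeta\dot{\tilde\zeta}=\zeta(\tilde\zeta^3-M)$. Since $(\zeta^2)'=2\dot\zeta/\tilde\zeta$, the functions $X=\zeta^2$ and $Y=\tilde\zeta^2$ satisfy

$$
X''=2-2MY^{-3/2},\qquad Y''=2-2MX^{-3/2}. \tag{3.3}
$$

By (3.2) they differ by $O(\lambda^{-1})$ from

$$X_0=\lambda^2+2iac\lambda-a^2,\qquad Y_0=\lambda^2-2iac\lambda-a^2 .$$

With $I[f](\lambda)=\int_\lambda^\infty(t-\lambda)f(t)\,dt$ we obtain the master equations

$$
X=X_0-2M\,I[Y^{-3/2}],\qquad Y=Y_0-2M\,I[X^{-3/2}]. \tag{3.4}
$$

Square roots are continued from infinity, where $\zeta$ and $\tilde\zeta$ are asymptotic to $\lambda$. A tilde denotes the replacement $c\to-c$, which exchanges $X$ and $Y$. For real parameters it is complex conjugation.

### C. Metric components

For a vector $v$ orthogonal to $l$, define $\kappa(v)=(\mathcal A-i\mathcal B)\tilde\zeta$, where in Boyer-Lindquist components

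$$
\begin{aligned}
\mathcal A&=l^{\hat t}v^r-l^rv^{\hat t}+a\sin^2\vartheta\,(l^rv^{\hat\phi}-l^{\hat\phi}v^r),\\
\mathcal B&=\sin\vartheta\,\big[(r^2+a^2)(l^{\hat\phi}v^\vartheta-l^\vartheta v^{\hat\phi})-a(l^{\hat t}v^\vartheta-l^\vartheta v^{\hat t})\big].
\end{aligned}
$$

We use the theorem of Walker and Penrose [20,21]: $\kappa(v)$ is constant if $v$ is parallel along the ray, and $|\kappa(v)|^2$ equals Carter's constant times $g(v,v)$.

For $as\neq0$, the number $J=\kappa(v)/(as)$ is therefore the complex component of $v$ in a parallel orthonormal basis transverse to the ray. The remaining cases follow by continuity. In vacuum the transverse tidal matrix is symmetric and trace-free. The Jacobi fields $\partial_\theta$ and $\partial_\phi$ thus have components $J_\theta$ and $J_\phi$ that obey one equation $J''=\Psi\tilde J$.

To find $\Psi$, we evaluate $\kappa(\partial_\phi)$:

$$
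J_\phi=\frac{\tilde\zeta\,[(a^2+w^2)r'-(r^2+a^2)w']}{a^2s}=\frac{N}{8a^2s},\qquad N=(4a^2+X+Y)Y'-2YX'.
$$

Differentiating twice and using (3.3),

$$N''=3Y'(Y''-X'')+(4a^2+X+Y)Y'''-2YX'''=3MX^{-5/2}\tilde N .$$

Hence $\Psi=3M/\zeta^5$, in agreement with the known Weyl scalar along Kerr null geodesics [22].

For $v=\partial_\theta$, Eq. (3.2) gives $\mathcal A=-a^2sc/\lambda+O(\lambda^{-2})$ and $\mathcal B=-as+O(\lambda^{-2})$. It follows that $J_\theta=i\lambda+O(\lambda^{-1})$. In the same way $J_\phi=s\lambda+O(\lambda^{-1})$. We may therefore write $J_\theta=i(U-Z)$ and $J_\phi=s(U+Z)$, where

$$
U=\lambda+3M\,I[X^{-5/2}\tilde Z],\qquad Z=3M\,I[X^{-5/2}\tilde U]. \tag{3.5}
$$

These equations are understood together with their tilde versions.

For the components $g_{uA}$ we use the Killing form $\xi=g(\partial_u,\cdot)$. Its exterior derivative is

$$
d\xi=\frac{2m}{\Sigma^2}\Big\{(r^2-a^2\cos^2\vartheta)(d\hat t-a\sin^2\vartheta\,d\hat\phi)\wedge dr-2ar\cos\vartheta\sin\vartheta\,d\vartheta\wedge\big[(r^2+a^2)d\hat\phi-a\,d\hat t\big]\Big\}.
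$$

Thus $g_{uA}'=d\xi(l,\partial_A)=2m\,\mathrm{Re}[\kappa(\partial_A)/\tilde\zeta^3]$. By (3.2), $g_{uA}$ vanishes at infinity. The complete metric is then given by $g_{u\lambda}=-1$ and

$$
\begin{aligned}
g_{uu}&=-1+\frac m\zeta+\frac m{\tilde\zeta},\\
g_{u\theta}&=-imas\int_\lambda^\infty\Big[\frac{U-Z}{\tilde\zeta^3}-\frac{\tilde U-\tilde Z}{\zeta^3}\Big]dt,\\
g_{u\phi}&=-mas^2\int_\lambda^\infty\Big[\frac{U+Z}{\tilde\zeta^3}+\frac{\tilde U+\tilde Z}{\zeta^3}\Big]dt,\\
g_{\theta\theta}&=(U-Z)(\tilde U-\tilde Z),\qquad g_{\phi\phi}=s^2(U+Z)(\tilde U+\tilde Z),\\
g_{\theta\phi}&=is\,(U\tilde Z-\tilde UZ).
\end{aligned} \tag{3.6}
$$

In particular $R^2=U\tilde U-Z\tilde Z$. The function $\Delta$ no longer appears, and the formulas extend through the past horizon by analyticity.

### D. Perturbations of arbitrary order

Each iteration of (3.4) and (3.5) gains one factor $M$ and requires only the rule

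$$I[\lambda^{-k}]=\frac{\lambda^{2-k}}{(k-1)(k-2)},\qquad k\ge3 .$$

Hence $X/\lambda^2$, $U/\lambda$ and $Z/\lambda$ are power series in $\mu=M/\lambda^3$ and $\alpha=ia/\lambda$, whose coefficients are polynomials in $c$. They begin with

$$
\begin{aligned}
\frac{X_0-X}{\lambda^2}&=\mu\Big[1+c\alpha+\frac{5c^2-1}{4}\alpha^2+\dots\Big]+\mu^2\Big[\frac3{20}+\frac25c\alpha+\dots\Big]+\dots,\\
\frac U\lambda&=1+\mu^2\Big[\frac1{20}-\frac5{56}c\alpha+\dots\Big]+\dots,\\
\frac Z\lambda&=\mu\Big[\frac12-\frac54c\alpha+\frac38(7c^2-1)\alpha^2-\frac74(3c^3-c)\alpha^3+\dots\Big]+\mu^2\Big[\frac14-\frac{15}{14}c\alpha+\dots\Big]+\dots
\end{aligned}
$$

Let $\hat g_{ab}$ denote $g_{ab}$ divided by one factor $\lambda$ for each angular index. Every factor $m$ in (3.6), except at most one, is accompanied by $a^2$. Therefore

$$
\hat g_{ab}=\hat g_{ab}^{\rm flat}+\sum_{n=0}^\infty\ \sum_{k=1}^{\lfloor n/2\rfloor+1}G^{(n,k)}_{ab}(\theta)\,\frac{a^nm^k}{\lambda^{n+k}} . \tag{3.7}
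$$

The $G^{(n,k)}_{ab}$ are polynomials in $s$ and $c$. They define smooth tensors on the sphere because $Z$ is divisible by $s^2$.

Through $a^4$ this reproduces the final metric of [12]. The one difference is the term $35m/\lambda^4$ in their $g_{u\theta}$, which should read $35m/(4\lambda^4)$, as their own $W^\theta$ requires. The complete fifth order, and $g_{uu}$ at sixth order, are

$$
\begin{aligned}
g_{u\phi}\big|_{a^5}&=-s^2\Big[\frac{3m(8-28s^2+21s^4)}{4\lambda^5}-\frac{m^2s^2(24-31s^2)}{4\lambda^6}+\frac{9m^3s^4}{10\lambda^7}\Big],\\
g_{\theta\phi}\big|_{a^5}&=s^3c\Big[\frac{7m(2-3s^2)}{2\lambda^4}-\frac{15m^2s^2}{7\lambda^5}\Big],\\
g_{uu}\big|_{a^6}&=-\frac{2mP_6(c)}{\lambda^7}+\frac{m^2s^2(72-282s^2+229s^4)}{8\lambda^8}-\frac{m^3s^4(454-641s^2)}{70\lambda^9}+\frac{37m^4s^6}{40\lambda^{10}},
\end{aligned}
$$

where $P_6$ is the Legendre polynomial.

The series (3.7) satisfies the vacuum equations order by order at large $\lambda$. It does so for all $\lambda>0$, since each order is a Laurent polynomial in $\lambda$. It also obeys (B1)–(B3), because $R-\lambda=O(\lambda^{-5})$, $h_{AB}-q_{AB}=O(\lambda^{-3})$ and $W^\theta=O(\lambda^{-4})$.

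Now take any solution of the problem of Sec. II. Suppose it agrees below order $n$ with (3.7) evaluated at some $m(\varepsilon)$ and $a(\varepsilon)$. The difference at order $n$ has the form (2.3). It is removed by adding $\delta m\,\varepsilon^n$ to $m(\varepsilon)$ and $\delta a\,\varepsilon^n$ to $a(\varepsilon)$. Induction gives the first result.

**Result 1.** *The formal vacuum solutions satisfying (B1)–(B3) are exactly the series (3.7) with formal parameters $m=m_0+O(\varepsilon)$ and $a=O(\varepsilon)$. The order $a^n$ contains only the powers $\lambda^{-n-1},\dots,\lambda^{-\lfloor3n/2\rfloor-1}$. The slow rotation and large distance expansions therefore coincide, up to rearrangement, at all orders.*

## IV. Domain of convergence

### A. Complex parameters

We keep $\lambda>0$ and $\theta$ real and let $m$ and $a$ be complex. A point $(m,a,\theta,\lambda)$ is called *admissible* if (3.4) has a solution on $[\lambda,\infty)$ for which $X$ and $Y$ have no zeros.

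Admissibility will be established with the following **iteration principle**. For $t\ge\lambda$, let $\mathcal X(t)$ and $\mathcal Y(t)$ be closed convex sets that contain $X_0(t)$ and $Y_0(t)$ respectively. Suppose that they have bounded diameter and that their elements have modulus at least $kt^2$ for some $k>0$. Suppose also that the right-hand sides of (3.4) map continuous pairs with values in these sets to pairs of the same kind. Then (3.4) has a solution with values in these sets.

Indeed, convexity gives $|X_1^{-3/2}-X_2^{-3/2}|\le Ct^{-5}|X_1-X_2|$, and likewise for $Y$. The $j$-th difference of the Picard iterates is then bounded by a constant times $(C'\lambda^{-3})^j/j!$. The same estimate gives uniqueness.

For large $\lambda$ the principle applies to unit discs around $X_0$ and $Y_0$, locally uniformly in the parameters, and the iterates are holomorphic in $(m,a)$. On a finite interval one can use the ordinary differential equations (3.3). The admissible set is therefore open. The linear equations (3.5) and the integrals in (3.6) add no singularities. Thus *the components $g_{ab}$ are continuous on the admissible set and holomorphic there in $(m,a)$*, and (3.7) is their Taylor series.

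We also need two identities. Direct expansion gives

$$
|X_0|^2,\ |Y_0|^2=s^2(t^2-|a|^2)^2+\big[c(t^2+|a|^2)\mp2t\,\mathrm{Im}\,a\big]^2, \tag{4.1}
$$

and two differentiations show that

$$
I[(t^2-k)^{-3/2}](\lambda)=\frac1{\lambda+\sqrt{\lambda^2-k}},\qquad k\le\lambda^2. \tag{4.2}
$$

### B. Convergence on whole spheres

Consider the equatorial ray for the real parameters $|m|$ and $|a|$, and put $M_e=|m||a|^2$. Its radius $r_e(\lambda)$ obeys $r_e'^2=1+|a|^2/r_e^2+2M_e/r_e^3$. It reaches $r_e=0$ at

$$
\lambda_*(m,a)=\int_0^\infty\Big(1-\frac{r^2}{\sqrt{r^4+|a|^2r^2+2|m||a|^2r}}\Big)dr. \tag{4.3}
$$

This function is continuous and increases with $|m|$ and $|a|$. It equals $|a|$ for $m=0$. For $t>\lambda_*$, Eq. (3.4) reads

$$
r_e^2=D-\xi_e,\qquad D=t^2-|a|^2,\qquad \xi_e=2M_e\,I[r_e^{-3}]. \tag{4.4}
$$

We show that this ray controls all the others. For $s=0$ we have $X=X_0$ and $Y=Y_0$, which do not vanish for $t>|a|$. So let $s>0$. After exchanging $X$ and $Y$ if necessary, we may assume $c\,\mathrm{Im}\,a\ge0$. Then (4.1) gives

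$$|X_0|\ge sD,\qquad |Y_0|\ge D .$$

Let $\mathcal X$ and $\mathcal Y$ be the discs around $X_0$ and $Y_0$ with radii $|X_0|\xi_e/D$ and $|Y_0|\xi_e/D$. On these discs

$$
|X|\ge s\,r_e^2,\qquad |Y|\ge r_e^2 . \tag{4.5}
$$

Since $|M|=s^2M_e$, it follows that

$$
|2M\,I[Y^{-3/2}]|\le s^2\xi_e\le|X_0|\frac{\xi_e}{D},\qquad |2M\,I[X^{-3/2}]|\le s^{1/2}\xi_e\le|Y_0|\frac{\xi_e}{D} .
$$

The discs are preserved, so every point with $\lambda>\lambda_*(m,a)$ is admissible.

At fixed $\lambda$, the set $\{\lambda_*(m,a)<\lambda\}$ is an open union of polydiscs centred at the origin of $\mathbb C^2$. Cauchy's estimates give absolute convergence of (3.7) on it, uniformly in $\theta$. Appendix B shows that $R^2$ has no zeros on this set. The same convergence therefore holds for

$$R,\qquad h_{AB}=g_{AB}/R^2,\qquad W^A=-R^{-2}h^{AB}g_{uB},\qquad W=-g_{uu}+g_{AB}W^AW^B .$$

To see that the bound is sharp, take $m>0$, real $a\ne0$ and $c=0$. Iteration of (4.4) shows that $\xi_e$ has non-negative coefficients in $m$, $a^2$ and $1/\lambda$. The same is then true of

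$$g_{uu}+1=\frac{2m}{r_e}=2m(\lambda^2-a^2-\xi_e)^{-1/2}.$$

This sum tends to infinity as $\lambda\downarrow\lambda_*$, and each term increases as $\lambda$ decreases.

**Result 2.** *Let $m>0$ and let $a\neq0$ be real. For $\lambda>\lambda_*(m,a)$, the double series of $g_{ab}$, $R$, $W$, $W^A$ and $h_{AB}$ converge absolutely and uniformly on the sphere. For $0<\lambda\le\lambda_*$, the series of $g_{uu}$ diverges on the equator, whether it is ordered by powers of $a$, of $m$ or of $1/\lambda$.*

A simple bound on $\lambda_*$ will be useful. Since $\xi_e$ decreases and $\xi_e(\lambda_*)=\lambda_*^2-a^2$, we have $r_e^2\ge t^2-\lambda_*^2$. Inserting this in (4.4) and using (4.2) gives

$$
\lambda_*^3-a^2\lambda_*\le2ma^2 . \tag{4.6}
$$

## V. Convergence up to the event horizon

### A. Localizing the horizon

Let $|a|\le m$, and let $\lambda_H(\theta)$ be the value of $\lambda$ at $r_+=m+\sqrt{m^2-a^2}$. The exterior together with the past horizon is the region $\lambda\ge\lambda_H(\theta)$, where

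$$\lambda_H=r_++\int_{r_+}^\infty\Big(1-\frac\Sigma{\sqrt{\mathcal R}}\Big)dr .$$

By reflection symmetry we may take $\theta\le\pi/2$. The function $\vartheta(\tau)$ does not depend on $m$. For $m=0$ the ray is the straight line $\sin\vartheta=sr/\sqrt{r^2+a^2c^2}$, along which $\vartheta$ does not increase with $\tau$. A positive mass increases $\mathcal R$ and so decreases $\tau$ at given $r$, as noted in [5]. With $P=r^2+a^2$ we therefore have

$$
y:=\frac{a^2\sin^2\vartheta}{P}\ge\frac{a^2s^2r^2}{P(P-a^2s^2)}\ge\frac{a^2s^2r^2}{P^2}+\frac{a^4s^4r^2}{P^3}.
$$

Put $\epsilon=a^2s^2\Delta/P^2$. For $r\ge r_+$ we have $0\le\Delta\le r^2$, so $0\le\epsilon\le y$. The integrand is

$$1-\frac\Sigma{\sqrt{\mathcal R}}=y-(1-y)\big[(1-\epsilon)^{-1/2}-1\big].$$

The subtracted term lies between $0$ and $\sqrt{1-\epsilon}-1+\epsilon\le\epsilon/2$. We now use $y\le a^2s^2/r^2$ for an upper bound and $(2r^2-\Delta)/P^2=-\partial_r[(r+m)/P]$ for a lower bound. This gives

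$$
r_++\frac{a^2s^2(r_++m)}{4mr_+}+s^4\int_{r_+}^\infty\frac{a^4r^2}{P^3}dr\ \le\ \lambda_H\ \le\ r_++|a|s^2 . \tag{5.1}
$$

Set $m=1$ and $r_+=1+d$, so that $a^2=1-d^2$. The second term on the left is $s^2(1-d)(2+d)/4\ge s^2(1-d)/2$. In the integral substitute $r=r_+v$, and use $|a|\le r_+$ and $\int_1^\infty v^2(1+v^2)^{-3}dv=\pi/32$. The integral is then at least

$$\frac{\pi}{32}\frac{(1-d)^2}{1+d}\ge\frac\pi{32}(1-3d).$$

Restoring $m$, we obtain

$$
\lambda_H\ge m\Big(1+\frac{s^2}2+\frac{\pi s^4}{32}\Big)+\frac15\sqrt{m^2-a^2}. \tag{5.2}
$$

Since $\pi/32>1/12$, this implies

$$
\lambda_H>m\Lambda,\qquad \Lambda:=1+\frac{s^2}2+\frac{s^4}{12}, \tag{5.3}
$$

unless both $|a|=m$ and $s=0$.

### B. The slow rotation series

We show that for real $m>0$ and $\lambda>m\Lambda$, every complex $a$ with $|a|\le m$ is admissible. On the axis this is immediate from $X,Y=(\lambda\pm ia)^2$. Near the axis, bounds on moduli alone are too weak, and we must also control phases.

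Set $m=1$, $x=s^2>0$ and $a=i\beta$. Equations (3.4) become

$$
\begin{aligned}
X&=X_0+x\beta^2F,& F&=2I[Y^{-3/2}],& X_0&=t^2-2c\beta t+\beta^2,\\
Y&=Y_0+x\beta^2H,& H&=2I[X^{-3/2}],& Y_0&=t^2+2c\beta t+\beta^2 .
\end{aligned}
$$

We first treat $|\beta|=1$. By complex conjugation and the exchange of $X$ and $Y$, we may assume $c\ge0$ and $\beta=e^{i\chi}$ with $0\le\chi\le\pi/2$. Define

$$
\sigma=\cos\chi,\quad \nu=\sin\chi,\quad b=\max(s,\nu),\quad \eta=\frac{2x}{b^{3/2}\Lambda},\quad \Omega=\frac{\pi+2\chi}3,\quad A=\sigma(t^2+1)-2ct .
$$

Then $X_0/\beta=A-i\nu(t^2-1)$. Together with (4.1) this gives $|X_0|\ge b(t^2-1)$.

We have $\Lambda^2\ge1+x$ and $\Lambda<2$. Appendix A proves the further inequalities

$$|Y_0|-\eta\ge t^2-4(\Lambda-1)\qquad(t\ge1), \tag{5.4}$$

$$s(\Lambda^2-1)\ge x\qquad(x\ge\tfrac23), \tag{5.5}$$

$$c\Lambda^2\ge1,\qquad \tfrac{\sqrt3}2x+c\Lambda+\sigma\ge\eta\qquad(x<\tfrac23). \tag{5.6}$$

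For $t>\Lambda$ we define the convex sets $\mathcal X(t)$ and $\mathcal Y(t)$ by

$$|X-X_0|\le x,\qquad |Y-Y_0|\le\eta . \tag{5.7}$$

If $x<2/3$, we require in addition

$$
\mathrm{Re}\frac X\beta\ge A,\qquad \mathrm{Im}\frac X\beta\le-\nu(t^2-\Lambda^2),\qquad 0\le\arg Y\le\Omega . \tag{5.8}
$$

*Step 1: lower bounds.* On these sets

$$
|X|\ge b\,(t^2-\Lambda^2),\qquad |Y|\ge t^2-4(\Lambda-1)\ge(2-\Lambda)^2 . \tag{5.9}
$$

The bound on $Y$ is (5.4). For $x\ge2/3$, the bound on $X$ follows from $|X|\ge b(t^2-1)-x$ and (5.5). For $x<2/3$ and $\nu\ge s$, it follows from the second condition in (5.8).

In the remaining case $\nu<s$, we have $\sigma>c$ and hence $A>0$. Moreover

$$A^2=|X_0|^2-\nu^2(t^2-1)^2\ge(x-\nu^2)(t^2-1)^2 .$$

The first two conditions in (5.8) now give $|X|^2\ge x(t^2-\Lambda^2)^2$.

*Step 2: the discs are preserved.* Equations (5.9) and (4.2) give

$$x|H|\le\eta,\qquad |F|\le2I[|Y|^{-3/2}]\le\frac2{\Lambda+(2-\Lambda)}=1 .$$

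This proves invariance for $x\ge2/3$. In the next two steps $x<2/3$.

*Step 3: the conditions on $X$ are preserved.* The argument of $\beta Y^{-3/2}$ is $\chi-\frac32\arg Y$, which lies in $[-\pi/2,\chi]$. Hence $\mathrm{Re}(\beta F)\ge0$ and

$$\mathrm{Im}(\beta F)\le2\nu I[|Y|^{-3/2}]\le\nu .$$

The new value of $X/\beta$ is $A-i\nu(t^2-1)+x\beta F$. It satisfies the first two conditions in (5.8) because $\Lambda^2\ge1+x$.

*Step 4: the sector of $Y$ is preserved.* For the upper edge, note that $\sin\Omega\ge\sqrt3/2$ and $\sin(\Omega-\chi)\ge1/2$. By (5.6),

$$
-\mathrm{Im}(e^{-i\Omega}Y_0)=(t^2-1)\sin\Omega+2(ct+\sigma)\sin(\Omega-\chi)\ge\tfrac{\sqrt3}2x+c\Lambda+\sigma\ge\eta .
$$

Since $x|H|\le\eta$, the new $Y$ satisfies $\mathrm{Im}(e^{-i\Omega}Y)\le0$.

For the lower edge, (5.6) gives

$$\mathrm{Im}\,Y_0=2\nu(ct+\sigma)\ge2\nu/\Lambda . \tag{5.10}$$

Let $\omega=\arg(X/\beta)\in[-\pi,0]$. The argument of $\beta^2X^{-3/2}$ is $\chi/2-3\omega/2$. Wherever $A\ge0$ we have $\omega\ge-\pi/2$, and this argument lies in $[0,\pi]$.

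Negative contributions to $\mathrm{Im}(\beta^2H)$ can thus arise only where $A<0$. That requires $\sigma<c$, so that $b=\nu>s$. It also requires $t<t_1:=(1+\nu)/\sigma$, with $t_1=\infty$ if $\sigma=0$. If there are such points with $t>\Lambda$, then

$$
x\,\mathrm{Im}(\beta^2H)\ge-\frac{2x}{\nu^{3/2}}\int_\Lambda^{t_1}\frac{(t-\Lambda)\,dt}{(t^2-\Lambda^2)^{3/2}}=-\frac{2x}{\nu^{3/2}\Lambda}\sqrt{\frac{t_1-\Lambda}{t_1+\Lambda}}\ge-\frac{2\nu}\Lambda .
$$

In the last step we used $x<\nu^2$ and

$$\frac{t_1-\Lambda}{t_1+\Lambda}\le\frac{t_1-1}{t_1+1}=\frac\nu{1+\sigma}\le\nu .$$

Together with (5.10), this shows that the new $Y$ has $\mathrm{Im}\,Y\ge0$.

The same formulas show that $X_0$ and $Y_0$ belong to the sets. The iteration principle therefore gives, for every $|\beta|=1$, a solution on $(\Lambda,\infty)$. In the reduced range of parameters it obeys (5.9).

*Step 5: the interior of the disc.* Let $t_0$ be the infimum of those $\lambda$ for which the whole disc $|\beta|\le1$ is admissible. It is finite by Sec. IV A. Suppose that $t_0>\Lambda$.

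For $t>t_0$, the functions $1/X$ and $1/Y$ are holomorphic on the closed disc. By (5.9) they are bounded on its boundary, uniformly in $t$. By the maximum principle they are bounded on the whole disc. Equations (3.3) then extend the solution to $t_0$ without zeros. Since the admissible set is open and the disc is compact, the solution extends below $t_0$ for the whole disc, which is a contradiction.

Thus for $\lambda>m\Lambda$ the Taylor series of $g_{ab}$ in $a$ has radius of convergence larger than $m$. By (5.3) this covers the exterior and the horizon, apart from the poles of the extremal horizon. On the axis

$$g_{uu}=-1+\frac{2m\lambda}{\lambda^2+a^2},$$

whose series diverges at $\lambda=|a|=m$.

**Result 3.** *For every $m>0$ and $|a|\le m$, the slow rotation series of $g_{ab}$ converges to the Kerr metric, absolutely and locally uniformly, on the exterior and the past event horizon. The only exceptions are the points $\theta=0,\pi$ of the horizon when $|a|=m$, where it diverges.*

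### C. The large distance series

Using $a^2=r_+(2m-r_+)$ we find

$$r_+^3-a^2r_+-2ma^2=2r_+(r_+^2-2m^2).$$

If $r_+>\sqrt2\,m$, then (4.6) and (5.1) give $\lambda_*<r_+\le\lambda_H$, so Result 2 covers the exterior and the horizon. The condition is equivalent to $a^2<(2\sqrt2-2)m^2$, which includes $|a|\le0.91m$.

For rapid rotation the series fails near the poles. Choose units with $a=1$ and let $1\le m\le2$. Take $c>0$ and $s$ small. We now continue in $\lambda$ at fixed real $m$ and $a$, and put

$$\lambda=-i(c+sz),\qquad X_*=-s^2\Big(z^2+1+\frac{im}2\Big),\qquad Y_*=(\lambda-ic)^2=-(2c+sz)^2 .$$

The polynomial $X_*$ has a simple zero $z_0$ with $\mathrm{Re}\,z_0=\mathrm{Im}\sqrt{1+im/2}>0.24$. Its other zero is $-z_0$.

Let $z_1=\frac15+i\,\mathrm{Im}\,z_0$. Let $\Gamma_\pm$ be the paths that run vertically from $z_1$ to $z_1\pm i$ and then horizontally to the right, to infinity. They pass on opposite sides of $z_0$. On both paths, with $k>0$ independent of $s$ and $m$,

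$$|X_*|\ge ks^2(1+|z|)^2,\qquad |Y_*|\ge k(1+s|z|)^2 .$$

For $s<1/30$ we also have $|\lambda|\ge c+s/5>1+s/6$ on both paths.

We iterate (3.4) along $\Gamma_\pm$, starting from $(X_*,Y_*)$, in the discs

$$|X/X_*-1|\le\tfrac12,\qquad |Y/Y_*-1|\le\sqrt s .$$

On these discs $M\,I[X^{-3/2}]=O(s^2\cdot s^2\cdot s^{-3})=O(s)$. Since $Y_0=Y_*-s^2$, the new $Y$ is $Y_*(1+O(s))$. Furthermore

$$2I[Y^{-3/2}]=\frac{i}{2c+sz}+O(\sqrt s)=\frac i2+O\big(\sqrt s\,(1+|z|)\big).$$

Since $X_0=-s^2(z^2+1)$, the new $X$ is $X_*(1+O(\sqrt s))$.

For small $s$ the discs are therefore preserved, and the iteration converges by the estimate of Sec. IV A. By uniqueness at large $|\lambda|$, its limit is the analytic continuation of the $1/\lambda$ series along the path. As $s\to0$, uniformly in $m$,

$$s\,(g_{uu}+1)\longrightarrow im\,\Big(z^2+1+\frac{im}2\Big)^{-1/2}.$$

The two paths give opposite, nonzero values of this limit at $z_1$. For small $s$, the function $g_{uu}$ is thus not single-valued on $|\lambda|>1+s/6$. Its series in $1/\lambda$ must then diverge for $\lambda\le1+s/6$.

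Finally, fix such an $s<1/12$ and restore $|a|$. If $|a|/m$ is close enough to $1$, then $r_+<|a|(1+s/12)$. The upper bound in (5.1) now gives $\lambda_H<|a|(1+s/6)$. This strict inequality persists for neighbouring angles.

**Result 4.** *For $|a|\le0.91m$, the $1/\lambda$ series of the metric converges on the exterior and the past horizon. There is a number $j_0<1$ such that, for $j_0<|a|/m\le1$, the $1/\lambda$ series of $g_{uu}$ diverges on a nonempty open subset of the exterior.*

## VI. Summary

The Kerr metric in affine-null coordinates is generated by the master equations (3.4) and (3.5), which contain no angular derivatives. Their iteration gives every order of the perturbation problem of Mädler and Gallo, and the solution is unique once the mass and angular momentum are chosen.

The question of whether the small $a$ and large $\lambda$ expansions coincide has two answers. As formal series they coincide at all orders. Their domains of convergence, however, differ. On whole spheres both stop at the affine position (4.3) of the ring singularity. Pointwise, the slow rotation series represents the exterior of every Kerr black hole, including the extremal one. The large distance series breaks down near the poles of a nearly extremal horizon.

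Two points remain open. We have not determined the exact spin at which the $1/\lambda$ series first fails outside the horizon. Also, Result 3 concerns the components $g_{ab}$. For the auxiliary functions $R$, $W$, $W^A$ and $h_{AB}$ we have proved convergence for $\lambda>\lambda_*$ only, which covers the exterior when $|a|\le0.91m$.

## Appendix A: Elementary inequalities

We use the notation of Sec. V B. Note that $s\le b\le1$, $\nu\le b$, $\sigma\ge\sqrt{1-b^2}$, and

$$\frac1\Lambda\le\frac1{1+x/2}\le1-\frac x3 .$$

*Proof of (5.4).* Let $T=t^2+1+2c\sigma t$. Then

$$|Y_0|^2=T^2-4x\nu^2t^2\ge(T-2x\nu^2)^2,$$

because $T\ge t^2+x\nu^2$. For $t\ge1$ this gives $|Y_0|\ge t^2+1+2c\sigma-2x\nu^2$. It is therefore enough to show that

$$
G(b):=2xb^2+2x\Big(1-\frac x3\Big)b^{-3/2}-2c\sqrt{1-b^2}\ \le\ 4\Lambda-3=1+2x+\frac{x^2}3 .
$$

The function $G$ is convex on $[s,1]$, so only the endpoints need checking. At $b=1$ the inequality is $(1-x)^2\ge0$. At $b=s$ we have

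$$G=2x^2+2\sqrt s\,(1-x/3)-2(1-x)\le2x^2+\tfrac43x ,$$

and the inequality follows from $5x^2\le3+2x$.

*Proof of (5.5).* We have $\Lambda^2-1\ge x+5x^2/12$. For $x\ge2/3$,

$$s\Big(1+\frac{5x}{12}\Big)\ge\sqrt{\frac23}\cdot\frac{23}{18}>1 .$$

*Proof of (5.6).* We have $c^2\Lambda^4\ge(1-x)(1+x/2)^4$. The right-hand side is log-concave. It equals $1$ at $x=0$ and $256/243$ at $x=2/3$. This proves the first inequality.

After multiplication by $\Lambda$, the second inequality follows from the first and from

$$2xb^{-3/2}-\sqrt{1-b^2}\le1+\tfrac{\sqrt3}2x .$$

The left-hand side is convex in $b$. At $b=1$ the inequality holds because $x<2/3$. At $b=s$ it follows from $2\sqrt s\le2$ and $c\ge1-\frac{\sqrt3}2x$. The last bound holds for $x\le2/3$, as one sees by squaring.

## Appendix B: Absence of complex caustics

We work in the setting of Sec. IV B with $s>0$. For $s=0$ we simply have $R=\lambda$. By (3.5),

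$$
\mathbf J=\begin{pmatrix}U&Z\\ \tilde Z&\tilde U\end{pmatrix},\qquad \mathbf J''=\mathbf P\mathbf J,\qquad \mathbf P=3M\begin{pmatrix}0&X^{-5/2}\\ Y^{-5/2}&0\end{pmatrix},\qquad\det\mathbf J=R^2 .
$$

Put $\Psi_e=3M_e/r_e^5$. By (4.5), the two nonzero entries of $\mathbf P$ are bounded by $s^{-1/2}\Psi_e$ and $s^2\Psi_e$. After conjugation with a constant diagonal matrix, both are bounded by $s^{3/4}\Psi_e$. In the corresponding operator norm, $\|\mathbf P\|\le\Psi_e$.

On the largest interval $(t_0,\infty)\subset(\lambda_*,\infty)$ on which $\mathbf J$ is invertible, define $\mathbf E=t^2\mathbf J'\mathbf J^{-1}-t$. It vanishes at infinity and obeys $\mathbf E'=t^2\mathbf P-\mathbf E^2/t^2$. Hence

$$\|\mathbf E(\lambda)\|\le\int_\lambda^\infty\Big(\frac{\|\mathbf E\|^2}{t^2}+t^2\Psi_e\Big)dt .$$

The equatorial radius satisfies $r_e''=-|a|^2/r_e^3-3M_e/r_e^4\le-\Psi_er_e$. The function $e=t^2r_e'/r_e-t$ also vanishes at infinity, and so it obeys

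$$e(\lambda)\ge\int_\lambda^\infty\Big(\frac{e^2}{t^2}+t^2\Psi_e\Big)dt .$$

Gronwall's inequality, applied to the positive part of $\|\mathbf E\|-e$, gives $\|\mathbf E\|\le e$.

If $t_0>\lambda_*$, then $(\ln\det\mathbf J)'=\mathrm{tr}(\mathbf J'\mathbf J^{-1})$ stays bounded as $t\downarrow t_0$, so $\det\mathbf J(t_0)\ne0$. This contradicts the choice of $t_0$. Thus $R^2\neq0$ for all $\lambda>\lambda_*$.

## References

[1] H. Bondi, M. G. J. van der Burg and A. W. K. Metzner, Proc. R. Soc. A **269**, 21 (1962); R. K. Sachs, Proc. R. Soc. A **270**, 103 (1962).

[2] E. T. Newman and T. W. J. Unti, J. Math. Phys. **3**, 891 (1962).

[3] R. P. Kerr, Phys. Rev. Lett. **11**, 237 (1963).

[4] J. Winicour, Phys. Rev. D **87**, 124027 (2013).

[5] F. Pretorius and W. Israel, *Quasi-spherical light cones of the Kerr geometry*, arXiv:gr-qc/9803080.

[6] S. J. Fletcher and A. W. C. Lun, Class. Quantum Grav. **20**, 4153 (2003).

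[7] N. T. Bishop and L. R. Venter, Phys. Rev. D **73**, 084023 (2006).

[8] M. A. Argañaraz and O. M. Moreschi, Phys. Rev. D **104**, 024049 (2021).

[9] S. Bai, Z. Cao, X. Gong, Y. Shang, X. Wu and Y. K. Lau, Phys. Rev. D **75**, 044003 (2007).

[10] J. Tafel, Class. Quantum Grav. **39**, 115013 (2022).

[11] A. Spiers, A. Pound and J. Moxon, *The Bondi-Sachs gauge, BMS frames, and memory in black hole perturbation theory*, arXiv:2606.24816.

[12] T. Mädler and E. Gallo, *Slowly rotating Kerr metric derived from the Einstein equations in affine-null coordinates*, arXiv:2301.05092.

[13] P. H. Damgaard, H. Lee, K. Lee and T. Rahnuma, *Iterative solution of the Kerr black hole metric*, arXiv:2605.19948.

[14] A. Sadu and P. Vanhove, *The Kerr metric in canonical harmonic coordinates to all orders*, arXiv:2611.27573.

[15] Z. Xing, X. He and Z. Cao, *Completing the real-space construction of the canonical harmonic coordinates of Kerr metric*, arXiv:2611.31994.

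[16] A. E. Aceña, *Convergent null data expansions at space-like infinity of stationary vacuum solutions*, arXiv:0810.4256.

[17] H. Kodama, *Perturbative uniqueness of black holes near the static limit in all dimensions*, arXiv:hep-th/0403239.

[18] T. Mädler and J. Winicour, Scholarpedia **11**, 33528 (2016).

[19] B. Carter, Phys. Rev. **174**, 1559 (1968).

[20] M. Walker and R. Penrose, Commun. Math. Phys. **18**, 265 (1970).

[21] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Ch. 7.

[22] E. F. Boero and O. M. Moreschi, *Efficient gravitational lens optical scalars calculation of black holes with angular momentum*, arXiv:1910.01984.
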